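\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title[Finite Section Method for Bounded Symbols]
{Finite Section Method for Convolution Type Operators on $L^2$ with Arbitrary
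Bounded Symbols, and an Explicit Criterion for Almost Periodic Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47B35; Secondary 45E10, 47L80, 65R20}
\keywords{Finite section method, limit operator, reproducing kernel,
matrix weight, semi-almost periodic symbol, whirl}

\begin{abstract}
We prove a stability criterion for the $C^*$-algebra generated by the finite
section projections, the piecewise continuous coefficients, and the convolution
operators with arbitrary bounded symbols on $L^2(\R)$ or $\ell^2(\Z)$. For
Toeplitz and Wiener-Hopf operators whose matrix symbols have semi-almost periodic
discontinuities or power-like whirls, we obtain a criterion in closed form. It
involves a winding number that may be nonzero although the operator is invertible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be $\R$ or $\Z$, let $\hG$ be $\R$ or $\R/2\pi\Z$, respectively, and put
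\[
(F\varphi)(\xi):=\frac1{\sqrt{2\pi}}\int_\G e^{ix\xi}\varphi(x)\,dx
\quad(\xi\in\hG).
\]
A scalar or $N\times N$ matrix function $a\in L^\infty(\hG)$ is the symbol of the
convolution operator $W^0(a):=F^{-1}aF$ on $L^2(\G)$. Its compressions to
$[0,\infty)$ and to $[0,\tau)$, where $0<\tau\in\G$, are denoted by $W(a)$ and
$W_\tau(a)$. For $\G=\Z$ they are the Toeplitz operator $T(a)$ and the Toeplitz
matrix $T_\tau(a)$. We write $\widetilde a(\xi):=a(-\xi)$.

A bounded family $(A_\tau)$ of operators is \emph{stable} if
$\limsup_{\tau\to\infty}\|A_\tau^{-1}\|<\infty$, the norm being infinite when
there is no inverse. The finite section method replaces an equation $A\varphi=f$
by its compression to $[-\tau,\tau)$, or to $[0,\tau)$ if $A=W(a)$. It
\emph{applies} to $A$ if the compressed equations are uniquely solvable for large
$\tau$ and, for each $f$, their solutions converge to a solution of
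$A\varphi=f$. This holds exactly when $A$ is invertible and the compressions are
stable. Standard accounts are \cite{GF,BS,HRS}.

The basic problem is to decide for which symbols the method applies. For a scalar
Toeplitz operator, invertibility is enough if the symbol is piecewise continuous
($PC$), belongs to $C+H^\infty$, or is locally sectorial over the quasicontinuous
functions \cite[Chap.~7]{BS}. Roch, Santos, and Silbermann \cite{RSS} treated the
algebra generated by $PC$ coefficients and $PC$ symbols on $L^p(\R)$. Karlovich,
Mascarenhas, and Santos \cite{KMS} added slowly oscillating ($SO$) symbols.
Mascarenhas, Santos, and Seidel \cite{MSS} added uniformly continuous symbols, in
particular almost periodic functions on $\R$, and enlarged the class of
coefficients. Ehrhardt and Zhou \cite{EZ} treated operator-valued piecewise
quasicontinuous symbols. Each of these theorems needs a local description of the
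symbols.

Beyond these classes, invertibility is not enough. Treil \cite{Treil} constructed
an invertible Toeplitz operator to which the method does not apply, and
B\"ottcher and Grudsky \cite{BG} showed that one almost periodic discontinuity on
the circle can have this effect. We know of no earlier stability criterion even for
the semi-almost periodic symbols on the circle, although their Fredholm theory
goes back to Sarason \cite{Sarason} (see \cite{BKS} for matrix symbols and
\cite{DG} for whirls).

This paper has two main results. The first, Theorem~\ref{th:main1}, removes all
assumptions on the symbols. Let $\cA$ be the $C^*$-algebra of bounded families
generated by $(\chi_{[-\tau,\tau)}I)$, the coefficients $cI$ with $c\in PC$, and
the operators $W^0(a)$ with $a\in L^\infty(\hG)$. (For $\G=\Z$, a coefficient is a
sequence with limits at $\pm\infty$.) \emph{A family in $\cA$ is stable if and
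only if its limit operators along frequency windows of all positions and sizes
are uniformly invertible.} Equivalently, it suffices to test $A_\tau$ and
$A_\tau^*$ on unit vectors whose Fourier transforms are supported in an interval
$\Delta$ and are of size $O(|\Delta|^{-1/2})$. We compute the limit operators for
the algebra of \cite{KMS} enlarged by all symbols $e^{ir}$, where $r$ is a real
rational function.

The second result, Theorem~\ref{th:main2}, is a criterion in closed form for
$W_\tau(a)$ when $a$ has semi-almost periodic discontinuities or whirls such as
$e^{i\xi^2}$. Here is its simplest case. Let $c$ be continuous on the unit circle
$\T$, let $D_m:=\det T_m(c)$ and $D_0:=1$, and let $u(w):=\exp\frac{w+1}{w-1}$.
\emph{The method applies to $T(c\circ u)$ if and only if $T(c)$ is invertible and}
\begin{equation}\label{eq:det}
D_m\ne0,\qquad \frac{D_{m-1}D_{m+1}}{D_m^2}\notin(-\infty,0]
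\qquad(m=1,2,\dots).
\end{equation}
If the oscillations on the two sides of a point differ, a winding number
condition appears as well.

The paper \cite{KMS} follows Silbermann's scheme, which requires a quotient
algebra with a large center. We replace it by the following steps.
\begin{enumerate}
\item \textbf{Algebraization}: Represent a sequence by one operator on an
ultrapower of $L^2$.
\item \textbf{Localization}: Show that its norm is the supremum of its norms on
the subspaces generated by reproducing kernels. This gives the first result.
\item \textbf{Splitting}: For a symbol with whirls, decompose the ultrapower
according to whether the symbol oscillates more slowly than $e^{i\tau\xi}$,
faster, or at a comparable rate.
\item \textbf{Identification}: In the last zone, eliminate the interior of
$[0,\tau)$. What remains at each endpoint is a Wiener-Hopf operator with a $PC$
symbol. This gives the second result.
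\end{enumerate}

Several ingredients are borrowed. Step 2 uses the linear dilation of Gohberg and
Krupnik, the classical link between factorization and Muckenhoupt weights, and the
Treil-Volberg theorem \cite{TV}. Its closest relative known to us is the theorem
of Guo and Zheng \cite{GZ}, who used reproducing kernels to test the compactness
of finite sums of products of Toeplitz operators. We need the exact norm, in order
to pass to the closed algebra and to inverses. The notion of a limit operator
comes from the theory of band-dominated operators \cite{RRS}. Step 3 is an
operator version of microlocal defect measures \cite{Gerard}, and the resonances
in step 4 correspond to the stationary points of Deift and Zhou \cite{DZ}.

We work only in $L^2$, since already $e^{i\xi^2}$ is not a Fourier multiplier on
$L^p$ for $p\ne2$. We do not know whether the word ``uniformly'' can be dropped
from the first result.

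Section~\ref{s:symbols} introduces symbols with whirls, and Section~\ref{s:sio}
contains the facts on singular integral operators that we need.
Sections~\ref{s:alg}--\ref{s:split} carry out steps 1--3. The zones are studied in
Sections~\ref{s:slowfast} and~\ref{s:critical}. The main theorems are assembled in
Section~\ref{s:main}, together with corollaries and an example.

\section{Symbols with whirls}\label{s:symbols}

\subsection{Almost periodic matrix functions}
Let $b$ be a Bohr almost periodic $N\times N$ matrix function on $\R$ with Fourier
series $\sum_\gamma\widehat b(\gamma)e^{i\gamma y}$. The matrix
$L(b):=(\widehat b(\gamma-\delta))_{\gamma,\delta\in\R}$ defines an operator of
norm $\|b\|_\infty$ on $\ell^2(\R,\C^N)$, where $\R$ carries the counting measure.
Let $L_I(b)$ be its compression to a set $I\subset\R$.

We call $b$ \emph{regular} if $\sup_I\|L_I(b)^{-1}\|<\infty$, the supremum being
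over all intervals $I$, including single points and unbounded intervals. For
regular $b$ and $t>0$, let $d_b(t)\in\C^{N\times N}$ be the Schur complement of
$L_{(0,t)}(b)$ in $L_{[0,t)}(b)$. Thus
\[
d_b(t)^{-1}=\big[L_{[0,t)}(b)^{-1}\big]_{00}.
\]
By reflection, $d_{\widetilde b}(t)$ is the Schur complement of $L_{(0,t)}(b)$ in
$L_{(0,t]}(b)$.

\begin{lemma}\label{le:d}
If $b$ is regular, then $d_b^{\pm1}$ are bounded and left continuous and have
limits at $\infty$. For $t\ge0$, the limit $d_b(t+0)$ exists and is the Schur
complement of $L_{(0,t]}(b)$ in $L_{[0,t]}(b)$. In particular,
$d_b(+0)=\widehat b(0)$.
\end{lemma}
\begin{proof}
Boundedness follows from the two descriptions of $d_b(t)$. If $I_k,I$ are
intervals and $\chi_{I_k}\to\chi_I$ pointwise, then $L_{I_k}(b)+(1-\chi_{I_k})$
tends strongly to $L_I(b)+(1-\chi_I)$. The inverses are uniformly bounded, so they
converge strongly too. Apply this to $I_k=[0,t_k)$ with $t_k$ monotone.
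\end{proof}

\subsection{Phases}
A \emph{phase at $0$} is a real $C^1$ function $\phi$ on a set $0<|\xi|\le\delta$
such that $\phi'>0$ and, for some $\rho<-1$,
\begin{equation}\label{eq:rv}
\phi'(r\eta)/\phi'(r)\to|\eta|^\rho\quad\text{for all }\eta\ne0
\end{equation}
as $r\to+0$. A \emph{phase at $\infty$} is defined in the same way on a set
$|\xi|\ge\delta$, with $\rho>0$ and $r\to+\infty$. Examples are $-\cot(\xi/2)$ at
$0$ and $\xi|\xi|^\rho$ at $\infty$. We extend phases by zero. For large $\tau$,
choose $R=R(\tau)>0$ with $\phi'(R)=\tau$. Then $R\to0$ in the first case and
$R\to\infty$ in the second.

\begin{lemma}\label{le:phase}
\begin{enumerate}
\item[(a)] As $\tau\to\infty$, we have $R\tau\to\infty$, and
$\phi'(R\eta)/\tau\to|\eta|^\rho$ in the compact space $[0,\infty]$, uniformly for
$R\eta$ in the domain of $\phi$.
\item[(b)] Let $\gamma\ne0$ and $\varepsilon>0$. For all bounded intervals
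$\Delta$ in a sufficiently small punctured neighborhood of the singular point,
\[
\Big|\int_\Delta e^{i\gamma\phi}\Big|\le\varepsilon|\Delta|
+\frac{2\pi}{|\gamma|\inf_\Delta\phi'}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The restrictions on $\rho$ imply that $|\xi|\phi'(\xi)\to\infty$ at the singular
point. Part (a) follows from this and the uniform convergence theorem for
regularly varying functions \cite[Theorem~1.5.2]{BGT}, applied to $\phi'$ and
$1/\phi'$. For (b), cut $\Delta$ into intervals on which $\gamma\phi$ changes by
$2\pi$, and one remainder. Each of these intervals has length $o(|\xi|)$, so
$\phi'$ is constant on it up to a factor $1+o(1)$. Hence the integral over it is
$o(1)$ times its length.
\end{proof}

\subsection{The class $PW$ and the edge symbols}
Let $\zeta$ range over $\dot\R=\R\cup\{\infty\}$ if $\G=\R$, and over $\hG$ if
$\G=\Z$. Put $\zeta':=\zeta$ for finite $\zeta$ and $\infty':=0$.

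\begin{definition}
A matrix function $a\in L^\infty(\hG)$ belongs to $PW$ if for every $\zeta$ there
are almost periodic matrix functions $b_\zeta^\pm$ and a phase $\phi_\zeta$ such
that
\[
a(\zeta'+\xi)-b_\zeta^\pm(\phi_\zeta(\xi))\to0 .
\]
Here $\xi\to\pm0$ and $\phi_\zeta$ is a phase at $0$ if $\zeta$ is finite, while
$\xi\to\pm\infty$ and $\phi_\zeta$ is a phase at $\infty$ if $\zeta=\infty$.
\end{definition}

Where $a$ has one-sided limits, we take constants $b_\zeta^\pm$ and any phase.
Thus $PC\subset PW$. The class also contains all semi-almost periodic functions of
$-\cot(\xi/2)$, which are Sarason's symbols on the circle. It contains $b(\xi^2)$
for almost periodic $b$: take $\phi_\infty(\xi)=\xi|\xi|$, $b^+_\infty=b$, and
$b^-_\infty=\widetilde b$.

If $b^\pm=b_\zeta^\pm$ are regular and $\rho$ is the exponent of $\phi_\zeta$, we
define the \emph{edge symbols}
\begin{equation}\label{eq:edge}
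\sigma_\zeta(\eta):=d_{b^\pm}(|\eta|^{-\rho}),\qquad
\sigma'_\zeta(\eta):=d_{\widetilde{b^\mp}}(|\eta|^{-\rho})
\qquad(\pm\eta>0).
\end{equation}
By Lemma~\ref{le:d}, they are piecewise continuous on $\dot\R$. The Wiener-Hopf
operators with these symbols act on $L^2(0,\infty)$ even when $\G=\Z$, and we
denote them by $W_\R(\sigma_\zeta)$ and $W_\R(\sigma'_\zeta)$.

\subsection{Two estimates}
Call $f$ a \emph{test function} if $f(x)=\int\widehat f(s)e^{isx}ds$ with
$\widehat f\in C_c(\R)$, and put $C_f:=\int|s\widehat f(s)|\,ds$. Test functions
are dense in $C_0(\R)$. The identity
\begin{equation}\label{eq:transl}
e^{-isx/\tau}W^0(m)e^{isx/\tau}I=W^0\big(m(\cdot-s/\tau)\big)
\end{equation}
shows that, for bounded Lipschitz $m$,
\begin{equation}\label{eq:comm}
\big\|[f(x/\tau)I,W^0(m)]\big\|\le C_f\|m'\|_\infty/\tau .
\end{equation}

\begin{lemma}\label{le:average}
Let $m\in L^\infty(\hG)$ be scalar. If $|\int_\Delta m|\le\varepsilon/\tau$ for
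all intervals $\Delta$ with $|\Delta|\le2\pi/\tau$, then
$\|W_\tau(m)\|\le5\varepsilon$.
\end{lemma}
\begin{proof}
Let $\varphi,\psi$ be unit vectors supported in $[0,\tau)$, and put
$h:=F\varphi\cdot\overline{F\psi}$. Then $\|h\|_1\le1$ and $\|h'\|_1\le2\tau$. If
$|\Delta|=2\pi/\tau$, integration by parts gives
\[
\Big|\int_\Delta mh\Big|\le\frac\varepsilon\tau
\Big(\frac\tau{2\pi}\int_\Delta|h|+2\int_\Delta|h'|\Big).
\]
Sum over a partition of $\hG$ into such intervals.
\end{proof}

\section{Singular integral operators with matrix coefficients}\label{s:sio}

\subsection{Reproducing kernels}
From now on we identify $L^2(\G)$ with $L^2(\hG)$ by means of $F$, so that
$W^0(a)$ is multiplication by $a$. The operator $\Pi:=\chi_{[0,\infty)}I$ becomes
the Riesz projection onto the Hardy space $H^2(\Omega)$. Here $\Omega$ is the
upper half-plane if $\G=\R$, and the unit disk, with boundary variable
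$w=e^{i\xi}$, if $\G=\Z$. Put $\Pi':=I-\Pi$.

For $z\in\Omega$, let $k_z$ be the normalized reproducing kernel of $H^2(\Omega)$.
Let $l_z$ be the unit vector proportional to $1/(\xi-z)$ or to $1/(w-z)$,
respectively. Then $\Pi l_z=0$, and $|k_z|^2=|l_z|^2$ is the Poisson kernel. If
$\beta_z$ maps $\Omega$ conformally onto the disk and $\beta_z(z)=0$, then
\[
C_zh:=k_z\cdot(h\circ\beta_z)
\]
is a unitary operator from $L^2(\T)$, with normalized measure, onto $L^2(\hG)$. It
intertwines the Riesz projections and takes multiplication operators to
multiplication operators. Up to unimodular constants, it also preserves each of
the two families of kernels.

\subsection{Three known theorems}

\begin{theorem}[Gohberg-Krupnik, see \cite{BKS,BS}]\label{th:GK}
For a piecewise continuous matrix function $\sigma$, the operator $W_\R(\sigma)$
is Fredholm if and only if
\[
\det\big((1-\mu)\sigma(\eta-0)+\mu\sigma(\eta+0)\big)\ne0
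\quad(\eta\in\dot\R,\ 0\le\mu\le1).
\]
In the scalar case it is invertible if and only if, in addition, the closed curve
formed by these values has winding number zero.
\end{theorem}

\begin{theorem}[Simonenko, see \cite{LS}]\label{th:Sim}
Let $\Phi$ be a bounded $M\times M$ matrix function on $\T$ such that
$B:=\Phi\Pi+\Pi'$ is invertible on $L^2(\T,\C^M)$. Then $\Phi=\Phi_-\Phi_+$, where
the entries of $\Phi_+^{\pm1}$ and $(\Phi_-^*)^{\pm1}$ are in $H^2$, and for
bounded $f$,
\[
\Pi B^{-1}f=\Phi_+^{-1}\Pi\Phi_-^{-1}f,\qquad
\Pi'B^{-1}f=\Phi_-\Pi'\Phi_-^{-1}f .
\]
\end{theorem}

\begin{theorem}[Treil-Volberg \cite{TV}, see also \cite{NPTV}]\label{th:TV}
Let $\omega$ be a positive definite $M\times M$ matrix function on $\T$ with
$\omega^{\pm1}\in L^1$, and let $\langle\cdot\rangle_z$ denote the Poisson
integral. If
$\|\langle\omega\rangle_z^{1/2}\langle\omega^{-1}\rangle_z^{1/2}\|\le K$ for all
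$|z|<1$, then the norm of $\Pi$ on $L^2(\omega)$ is bounded by a constant that
depends only on $M$ and $K$.
\end{theorem}

\subsection{Testing the inverse on kernels}

\begin{lemma}\label{le:test}
Let $\Phi$ be an $M\times M$ matrix function on $\hG$ with
$\|\Phi^{\pm1}\|_\infty\le K$, and let $B:=\Phi\Pi+\Pi'$ be invertible. If
\[
\|B^{-1}\Phi l_ze\|\le K,\qquad\|(B^*)^{-1}k_ze\|\le K
\]
for all $z\in\Omega$ and all unit vectors $e\in\C^M$, then $\|B^{-1}\|\le C(M,K)$.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is the disk. We have $\Pi'\Phi_+l_ze=\Phi_+(z)l_ze$
and $\Pi\Phi_+^*k_ze=\Phi_+(z)^*k_ze$. Theorem~\ref{th:Sim} and the formula
$B^*=\Pi\Phi^*+\Pi'$ therefore give
\[
\Pi'B^{-1}\Phi l_ze=\Phi_-\Phi_+(z)l_ze,\qquad
(B^*)^{-1}k_ze=(\Phi_-^*)^{-1}(\Phi_+(z)^*)^{-1}k_ze .
\]
For $\omega:=\Phi_-^*\Phi_-$, the assumptions now yield
\[
\|\langle\omega\rangle_z^{1/2}\Phi_+(z)\|\le K,\qquad
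\|\Phi_+(z)^{-1}\langle\omega^{-1}\rangle_z^{1/2}\|\le K .
\]
Multiplying, we see that Theorem~\ref{th:TV} applies with $K^2$. It bounds the
norm of $H:=\Phi_-\Pi\Phi_-^{-1}$ on $L^2$. Finally, $B^{-1}=\Phi^{-1}H+I-H$.
\end{proof}

\section{Algebraization}\label{s:alg}

Fix a free ultrafilter $\cU$ on the positive integers. ``For most $n$'' will mean
for all $n$ in some set of $\cU$. Let $\cH$ be the Hilbert space of bounded
sequences $(\varphi_n)$ in $L^2(\G)$, with the norm $\lim_\cU\|\varphi_n\|$,
modulo the sequences of norm zero. A bounded sequence $A=(A_n)$ of operators acts
on $\cH$ termwise, and $\|A\|=\lim_\cU\|A_n\|$. A single operator is regarded as a
constant sequence. Matrices of operators act on $\cH^N$; we usually omit the
exponent.

\begin{lemma}\label{le:ultra}
The following are equivalent: $A$ is invertible; $A$ and $A^*$ are injective;
$\lim_\cU\|A_n^{-1}\|<\infty$. Consequently, a bounded family $(A_\tau)$ is stable
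if and only if $(A_{\tau_n})$ is invertible on $\cH$ for every sequence
$\tau_n\to\infty$. If it is invertible for no such sequence, then
$\|A_\tau^{-1}\|\to\infty$.
\end{lemma}
\begin{proof}
Put $\nu(B):=\inf_{\|\varphi\|=1}\|B\varphi\|$, so that
$\|B^{-1}\|^{-1}=\min\{\nu(B),\nu(B^*)\}$. If $\lim_\cU\nu(A_n)=0$, then unit
vectors $\varphi_n$ with $\|A_n\varphi_n\|\le\nu(A_n)+1/n$ define a unit vector in
the kernel of $A$. The same holds for $A^*$. So the second condition implies the
third. The remaining assertions are immediate.
\end{proof}

Let $\fM$ be a set of bounded sequences of scalar functions in $L^\infty(\hG)$. By
$\fA(\fM)$ we denote the unital $C^*$-algebra generated on $\cH$ by $\Pi$ and
$\fM$. Since
\[
\chi_{[c,\infty)}I=e^{ic\xi}\Pi e^{-ic\xi}\quad(c\in\G)
\]
and $PC$ coefficients are uniform limits of step functions, every $(A_{\tau_n})$
with $(A_\tau)\in\cA$ lies in such an algebra. It suffices that $\fM$ contain the
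symbols involved, the functions $e^{ic\xi}$, and the sequence
$V:=(e^{i\tau_n\xi})$. In particular,
\[
P:=(\chi_{[0,\tau_n)}I)=\Pi-V\Pi V^* .
\]
The constant sequences form a copy of $L^2$ in $\cH$. Both $L^2$ and $VL^2$ reduce
$P$ and every fixed symbol $a$, and
\begin{equation}\label{eq:halfline}
PaP|_{PL^2}\cong W(a),\qquad PaP|_{PVL^2}\cong W(\widetilde a),
\end{equation}
where $\cong$ denotes unitary equivalence.

\section{Localization}\label{s:loc}

\subsection{Windows and limit operators}
A \emph{window} is a sequence $z=(z_n)$ in $\Omega$. On the line, $z_n$ represents
the frequency interval with center $\operatorname{Re}z_n$ and radius
$\operatorname{Im}z_n$. A \emph{window space} is a closed subspace
$\cH_z\subset\cH$ that is invariant under $\fA(\fM)$ and contains $k_z:=(k_{z_n})$
and $l_z:=(l_{z_n})$. The restrictions $A_z:=A|_{\cH_z}$ are the \emph{limit
operators} of $A$. One may always take the subspace generated by $k_z$ and $l_z$,
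but a larger one is often easier to describe.

\begin{theorem}\label{th:loc}
Choose a window space for every window. If $A$ is an element of $\fA(\fM)$, or a
square matrix over it, then $\|A\|=\sup_z\|A_z\|$. Moreover, $A$ is invertible if
and only if $\sup_z\|A_z^{-1}\|<\infty$.
\end{theorem}
\begin{proof}
An injective unital $*$-homomorphism of $C^*$-algebras preserves the norms and
spectra of all matrices. So it is enough to prove the norm identity for scalar
$A$. By density and the $C^*$-identity, we may assume that $A=Q^*Q$, where $Q$ is
a polynomial in $\Pi$ and in finitely many elements of $\fM$ and their conjugates.
Suppose that $s:=\sup_z\|A_z\|<\|A\|$.

\emph{Step 1.} For $j\in\{0,1\}$, let $(A_n^{(j)})$ be the sequence of nonnegative
functions obtained by substituting the number $j$ for $\Pi$. Fix $j$. Choose a
common Lebesgue point $\xi_n$ of the finitely many symbols $m_n$ that occur in
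$A_n$, with $A_n^{(j)}(\xi_n)\ge\|A_n^{(j)}\|_\infty-1/n$. Then choose $z_n$ so
close to this boundary point that $\|(m_n-m_n(\xi_n))k_{z_n}\|\le1/n$ for each of
these symbols. The vectors $k_z$ and $l_z$ are common eigenvectors of $\Pi$ and
the sequences $(m_n)$. One of them is therefore an eigenvector of $A_z$ with
eigenvalue $\lim_\cU A_n^{(j)}(\xi_n)$. Hence
\begin{equation}\label{eq:symbolbound}
\lim_\cU\|A_n^{(j)}\|_\infty\le s\quad(j=0,1).
\end{equation}

\emph{Step 2.} We can write
\[
A=\mathsf d+\mathsf c\Pi(I-\mathsf n\Pi)^{-1}\mathsf e ,
\]
where $\mathsf d$ is a scalar, $\mathsf c$ a row, $\mathsf e$ a column, and
$\mathsf n$ a strictly upper triangular matrix, all with entries in the unital
$*$-algebra generated by $\fM$. Indeed, for a monomial $m_0\Pi m_1\cdots\Pi m_k$
take $\mathsf c=(m_0,0,\dots,0)$ and $\mathsf e=(0,\dots,0,m_k)^T$, and put
$m_1,\dots,m_{k-1}$ on the superdiagonal of $\mathsf n$. For sums take direct
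sums. For $\|A\|<\lambda<\|A\|+1$, consider the $M\times M$ matrix
\[
B_\lambda:=\begin{pmatrix}\lambda-\mathsf d&-\mathsf c\Pi\\
-\mathsf e&I-\mathsf n\Pi\end{pmatrix}=\Phi_1\Pi+\Phi_0\Pi',
\]
where $\Phi_j$ arises from $B_\lambda$ by substituting $j$ for $\Pi$. The lower
right corners of $B_\lambda$ and $\Phi_j$ are unipotent. Their Schur complements
are $\lambda-A$ and $\lambda-A^{(j)}$. Thus $B_\lambda$ is invertible and
$\|(\lambda-A)^{-1}\|\le\|B_\lambda^{-1}\|$. Since $\lambda-s>\|A\|-s>0$, it also
follows from \eqref{eq:symbolbound} and the definition of $s$ that
\begin{equation}\label{eq:K0}
\|\Phi_0^{\pm1}\|\le K_0,\qquad\|\Phi_1^{\pm1}\|\le K_0,\qquad
\sup_z\|(B_\lambda^{-1})_z\|\le K_0,
\end{equation}
with $K_0$ independent of $\lambda$.

\emph{Step 3.} Put $\Phi:=\Phi_0^{-1}\Phi_1$ and
$B:=\Phi\Pi+\Pi'=\Phi_0^{-1}B_\lambda$. Then
\[
B^{-1}\Phi=B_\lambda^{-1}\Phi_1,\qquad(B^*)^{-1}=\Phi_0^*(B_\lambda^{-1})^* .
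\]
By \eqref{eq:K0}, both operators have norm at most $K_0^2$ on every $\cH_z^M$. We
claim that, for most $n$, the $n$th term of $B$ satisfies the assumptions of
Lemma~\ref{le:test} with $K=K_0^2+1$. Otherwise one of the two testing conditions
would fail for most $n$ at some $z_n$ and $e_n$. This would contradict the bound
just obtained for the window $(z_n)$.

Hence $\|B^{-1}\|\le C(M,K)$, and so $\|(\lambda-A)^{-1}\|\le K_0C(M,K)$. The
right-hand side does not depend on $\lambda$. This is impossible as
$\lambda\downarrow\|A\|$, because $A\ge0$.
\end{proof}

\subsection{Flat sequences}
Let $\cF_z$ be the closure in $\cH$ of the set of sequences $(\varphi_n)$ such
that $|F\varphi_n|\le K|k_{z_n}|$ for some $K$ independent of $n$.

\begin{lemma}\label{le:flat}
The space $\cF_z$ is a window space for every $\fM$.
\end{lemma}
\begin{proof}
Only the invariance under $\Pi$ needs proof. The sequences in question are
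$(C_{z_n}h_n)$ with $(h_n)$ bounded in $L^\infty(\T)$. By the M.~Riesz theorem,
$(\Pi h_n)$ is bounded in $L^4(\T)$. Truncating $\Pi h_n$ at height $K$ therefore
changes it by $O(1/K)$ in $L^2(\T)$, uniformly in $n$.
\end{proof}

\subsection{Limit operators for rational phases}
Let $\G=\R$ and $\tau_n\to\infty$. Let $\Theta$ be the additive group of the
sequences $\theta=(r(\xi)+k\tau_n\xi)$, where $r$ is a real rational function and
$k\in\Z$. Let $[PC,SO]$ be the $C^*$-algebra generated by $PC$ and by the bounded
continuous functions whose oscillation on $\{t\le|\xi|\le2t\}$ tends to zero as
$t\to\infty$. Take for $\fM$ the union of $[PC,SO]$ and
$\{e^{i\theta}:\theta\in\Theta\}$. For a window $z_n=x_n+iy_n$, define an isometry
$Z:L^2(\R)\to\cH$ on the frequency side by
\[
Zg:=\big(y_n^{-1/2}g((\xi-x_n)/y_n)\big).
\]

\begin{proposition}\label{pr:rational}
There are a subgroup $\Theta_z\subset\Theta$, bounded functions $m_z$, unimodular
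functions $e_\theta$, and characteristic functions $\chi_\theta$ of finite unions
of intervals such that
\[
\begin{aligned}
mZ&=Zm_z\quad(m\in[PC,SO]),&\qquad
e^{i\theta}Z&=Ze_\theta\quad(\theta\in\Theta_z),\\
\Pi Z&=Z\Pi,&
\Pi e^{i\theta}Z&=e^{i\theta}Z\chi_\theta\quad(\theta\notin\Theta_z).
\end{aligned}
\]
The spaces $e^{i\theta}ZL^2(\R)$, $\theta\in\Theta/\Theta_z$, are mutually
orthogonal, and their sum is a window space.
\end{proposition}
\begin{proof}
The functions $m(x_n+y_n\eta)$ converge along $\cU$, locally in measure, to a
function $m_z$. For step functions this holds because the jumps converge in
$[-\infty,\infty]$. For slowly oscillating $m$ it follows from the Arzel\`a-Ascoli
theorem, applied away from the point $-\lim_\cU x_n/y_n$.

Put $\vartheta_n(\eta):=\theta_n(x_n+y_n\eta)$ and write
$\vartheta_n'=\lambda_np_n/q_n$. Here $\lambda_n\ge0$, and $p_n,q_n$ are real
polynomials of bounded degree whose coefficient vectors have norm one. Let $p,q$
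be their limits along $\cU$. The set $\Theta_z$ of all $\theta$ with
$\lim_\cU\lambda_n<\infty$ is a subgroup. For such $\theta$, the functions
$e^{i\vartheta_n}$ converge to some $e_\theta$, locally uniformly off the zeros
of $q$.

Let $\theta\notin\Theta_z$, and let $g$ be smooth and supported in a compact
interval on which $\pm pq>0$. For some $\varepsilon>0$, integration by parts gives
\[
F^{-1}(e^{i\vartheta_n}g)(x)=O\big((\lambda_n+|x|)^{-1}\big)
\quad(\pm x\le\varepsilon\lambda_n).
\]
So the $L^2$ mass of these functions moves to $\pm\infty$. This proves the last
identity with $\chi_\theta:=\chi_{\{pq>0\}}$. It also shows that
$e^{i\vartheta_n}g\to0$ weakly, which gives the orthogonality. The sum is
invariant by the four identities, and $k_z,l_z\in ZL^2(\R)$.
\end{proof}

\section{Splitting}\label{s:split}

In Sections~\ref{s:split}--\ref{s:critical} we fix $a\in PW$, its data
$b_\zeta^\pm,\phi_\zeta$ at all points, and a sequence $\tau=\tau_n\to\infty$. We
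study the operator $A:=PaP$ on $P\cH$. The indices $n$ and $\zeta$ are often
omitted.

\subsection{Position and frequency}
For a point $\zeta$, let $R$ be as in Lemma~\ref{le:phase}. Define two
representations of $C(\dot\R)$ on $\cH$ by
\[
f(X):=\big(f(x/\tau)I\big),\qquad g(\Xi):=\big(g((\xi-\zeta')/R)\big),
\]
where $\xi-\zeta'\in[-\pi,\pi)$ if $\G=\Z$. They commute by \eqref{eq:comm},
because $R\tau\to\infty$. Let $E=E_\zeta$ be their joint spectral measure on
$\dot\R\times\dot\R$. We use the same notation for a spectral projection and its
range. Functions of $\Xi$ commute with all sequences of symbols. The projection
$P$ commutes with functions of $X$, and
\begin{equation}\label{eq:PX}
E(0<X<1)\le P\le E(0\le X\le1).
\end{equation}

For a piecewise continuous, rapidly decreasing function $\psi$ on $\R$, put
\[
J\psi:=\big(R^{1/2}e^{-i\zeta'x}\psi(Rx)\big)\in\cH .
\]
This map extends to an isometry of $L^2(\R)$ into $\cH$. For $\G=\Z$ this is the
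convergence of Riemann sums, since then $R\to0$. Put $\cE_0:=JL^2(\R)$ and
$\cE_1:=V\cE_0$, and let $\chi_\pm$ be the characteristic functions of the
half-lines.

\begin{lemma}\label{le:edges}
\begin{enumerate}
\item[(a)] We have $\cE_j\subset E(X=j)$ for $j=0,1$, and
\[
PJ=J\chi_+,\qquad PVJ=VJ\chi_-,\qquad g(\Xi)J=JW^0(g)
\]
for all bounded Borel functions $g$, where $W^0(g)$ acts on $L^2(\R)$.
\item[(b)] On $(\cE_0\oplus\cE_1)^\perp$, the projection $P$ commutes with all
functions of $\Xi$.
\item[(c)] If $\Sigma\subset\dot\R$ is countable, then $P$ commutes with
$E(\Xi\in\Sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) All statements but the last follow from $R\tau\to\infty$. If
$F\psi\in C_c^\infty(\R)$, then for large $n$ the $n$th term of $J\psi$ has
Fourier transform $R^{-1/2}(F\psi)((\xi-\zeta')/R)$; for $\G=\Z$ use Poisson
summation. This proves the last identity for smooth $g$, and hence for Borel $g$.

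(b) For $g\in C_c^\infty(\R)$, the $n$th term of $[\Pi,g(\Xi)]$ has the kernel
$Re^{-i\zeta'(x-y)}\kappa(Rx,Ry)$, where
\[
\kappa(x,y):=\frac{\chi_{[0,\infty)}(x)-\chi_{[0,\infty)}(y)}{2\pi}
\int_\R g(\eta)e^{-i(x-y)\eta}\,d\eta .
\]
This function decreases rapidly and is smooth in each quadrant. Approximate it in
$L^2(\R^2)$ by step functions on rectangles and compare Hilbert-Schmidt norms. It
follows that $[\Pi,g(\Xi)]$ is a norm limit of finite sums of operators
$\langle\cdot,J\psi_1\rangle J\psi_2$. So it vanishes on $\cE_0^\perp$. It remains
to use $P=\Pi-V\Pi V^*$.

(c) By (a), the projection $E(\Xi\in\Sigma)$ vanishes on $\cE_0\oplus\cE_1$. Now
apply (b).
\end{proof}

\subsection{The zones}
Put $Y:=|\Xi|^\rho$, with values in $[0,\infty]$. By Lemma~\ref{le:phase}, this is
the limit of $\phi'/\tau$. We call $E_\zeta(Y=\infty)$ the \emph{fast zone} and
$E_\zeta(0<Y<\infty)$ the \emph{critical zone} at $\zeta$.

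The space $E_\zeta(Y>0)$ is the closed span of the ranges of the operators
$g(\Xi)$ with continuous $g$ that vanish near the point where $Y=0$. The
corresponding symbols are supported in shrinking neighborhoods of $\zeta$. Hence
these spaces are mutually orthogonal, and
\begin{equation}\label{eq:local}
a=\chi_-(\xi-\zeta')\,b^-(\phi(\xi-\zeta'))+\chi_+(\xi-\zeta')\,b^+(\phi(\xi-\zeta'))
\quad\text{on }E_\zeta(Y>0).
\end{equation}
The orthogonal complement of all these spaces is the \emph{slow zone}. Every zone
reduces all sequences of symbols, the functions of $X$, and, by
Lemma~\ref{le:edges}(c), the projection $P$. So $A$ is the orthogonal sum of its
parts in the zones.

For $\gamma\in\R$, let $U_\gamma$ be multiplication by
$e^{i\gamma\phi(\xi-\zeta')}$.

\begin{lemma}\label{le:Egorov}
On the critical zone, $U_\gamma^*h(X,\Xi)U_\gamma=h(X+\gamma Y,\Xi)$ for every
bounded Borel function $h$.
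\end{lemma}
\begin{proof}
It suffices to consider $h(X,\Xi)=f(X)$ with a test function $f$. Let
$g\in C_c(\R\setminus\{0\})$ and $|g|\le1$. By Lemma~\ref{le:phase}(a),
\[
\phi(R\eta)-\phi(R\eta-s/\tau)\to s|\eta|^\rho
\]
uniformly for $\eta\in\operatorname{supp}g$ and bounded $s$. Suppose that
$|\,|\eta|^\rho-y|\le\varepsilon$ on $\operatorname{supp}g$. Then
\eqref{eq:transl} shows that $U_\gamma^*f(X)U_\gamma g(\Xi)$ is within
$C_f|\gamma|\varepsilon$ of $f(X+\gamma y)g(\Xi)$. The same is true of
$f(X+\gamma Y)g(\Xi)$.

The difference $U_\gamma^*f(X)U_\gamma-f(X+\gamma Y)$ commutes with the functions
of $\Xi$. Partitioning $\R\setminus\{0\}$ into small intervals, we see that its
norm on the critical zone is at most $2C_f|\gamma|\varepsilon$. Let
$\varepsilon\to0$.
\end{proof}

\section{Invertibility in the slow and fast zones}\label{s:slowfast}

\subsection{The slow zone}

\begin{proposition}\label{pr:slow}
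If $W(a)$ and $W(\widetilde a)$ are invertible, then $A$ and $A^*$ are injective
in the slow zone.
\end{proposition}
\begin{proof}
We first show that $a$ commutes with $f(X)$ in this zone. By compactness and a
smooth partition of unity, $a$ is a uniform limit of finite sums of constant
matrices times functions
\[
m(\xi)=\psi(\xi)\chi_\pm(\xi-\zeta')e^{i\gamma\phi_\zeta(\xi-\zeta')},
\]
where $\psi$ is a smooth cut-off function near $\zeta$. Let $0\le g\le1$ be
smooth, equal to $1$ where $|\eta|^\rho\le\varepsilon/2$, and equal to $0$ where
$|\eta|^\rho\ge\varepsilon$. In the slow zone, $m=mg(\Xi)$. The terms of $mg(\Xi)$
are $C^1$ functions, and by Lemma~\ref{le:phase}(a) their derivatives are bounded
by $(|\gamma|\varepsilon+o(1))\tau$. Since $\varepsilon$ is arbitrary,
\eqref{eq:comm} proves the claim.

Now let $u=Pu$ lie in the slow zone and let $Pau=0$. Choose
$f_0\in C_c(-\infty,1)$ and $f_1\in C_c(0,\infty)$ with $f_0+f_1=1$ on $[0,1]$.
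Since $f_0(X)P=f_0(X)\Pi$, we have
\[
0=f_0(X)Pau=\Pi a\Pi f_0(X)u .
\]
The invertibility of $W(a)$ gives $f_0(X)u=0$. Similarly,
$f_1(X)P=f_1(X)V\Pi'V^*$, and the invertibility of $W(\widetilde a)$ gives
$f_1(X)u=0$. So $u=0$. The same argument applies to $a^*$.
\end{proof}

\subsection{The fast zones}

\begin{proposition}\label{pr:fast}
If $(1-\mu)\widehat{b^-}(0)+\mu\widehat{b^+}(0)$ is invertible for all
$\mu\in[0,1]$, then $A$ is invertible in the fast zone at $\zeta$.
\end{proposition}
\begin{proof}
Let $\gamma\ne0$ and $K>0$. In the fast zone, $\chi_\pm(\xi-\zeta')U_\gamma$ does
not change if we multiply it by the characteristic function of the set where
$|(\xi-\zeta')/R|^\rho>K$. On this set $\phi'\ge K\tau/2$ for large $n$. By
Lemmas~\ref{le:phase}(b) and~\ref{le:average}, the norm of
$P\chi_\pm(\xi-\zeta')U_\gamma P$ in the fast zone is $O(1/K)$. So this operator
is zero there.

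By \eqref{eq:local} and approximation by almost periodic polynomials,
\[
A=\widehat{b^-}(0)(I-H)+\widehat{b^+}(0)H,\qquad H:=P\chi_+(\xi-\zeta')P,
\]
in the fast zone. The operator $H$ is scalar and $0\le H\le I$. The spectral
theorem completes the proof.
\end{proof}

\section{Invertibility in the critical zones}\label{s:critical}

\subsection{Necessity of regularity}

\begin{proposition}\label{pr:regular}
If $A$ is invertible, then all $b_\zeta^\pm$ are regular.
\end{proposition}
\begin{proof}
Let $b=b_\zeta^\pm$ and $t>0$, and choose $\eta$ with $\pm\eta>0$ and
$|\eta|^{-\rho}=t$. Let $\psi\in\cH$ be the normalized sequence of the scalar
functions
\[
e^{-i(\zeta'+R\eta)x}\chi_{[0,\sqrt{\tau/R})}(x).
\]
The length $\sqrt{\tau/R}$ is $o(\tau)$ and is large compared with $1/R$. Hence
$P\psi=\psi$ and $\psi\in E(X=0,\Xi=\eta)$. By Lemma~\ref{le:Egorov},
$U_\gamma\psi\in E(X=\gamma/t,\Xi=\eta)$. These vectors are orthonormal, and by
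\eqref{eq:local} the symbol $a$ acts on their span, tensored with $\C^N$, as
$L(b)$. The projection $P$ fixes $U_\gamma\psi$ for $0\le\gamma<t$ and annihilates
it for $\gamma\notin[0,t]$. Therefore
\[
\|\chi_{[0,t]}L(b)v\|\ge\|A^{-1}\|^{-1}\|v\|
\quad\text{if}\quad\operatorname{supp}v\subset[0,t).
\]
Let $v$ be any finitely supported vector and let $I_v$ be the convex hull of its
support. Translate $v$ so that $I_v$ starts at $0$, and let $t\downarrow|I_v|$. We
obtain $\|\chi_{I_v}L(b)v\|\ge\|A^{-1}\|^{-1}\|v\|$. So all $L_I(b)$ are bounded
below by $\|A^{-1}\|^{-1}$. The same argument for $A^*$ bounds their adjoints from
below.
\end{proof}

\subsection{Reduction to the edges}

\begin{proposition}\label{pr:critical}
Suppose that $b_\zeta^\pm$ are regular.
\begin{enumerate}
\item[(a)] If $A$ is invertible, then so are $W_\R(\sigma_\zeta)$ and
$W_\R(\sigma'_\zeta)$.
\item[(b)] If $W_\R(\sigma_\zeta)$ and $W_\R(\sigma'_\zeta)$ are invertible, then
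$A$ and $A^*$ are injective in the critical zone at $\zeta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $P$ vanishes on $E(X=\infty)$, we work in $E(X\in\R,\,0<Y<\infty)$. There
put $S:=X/Y$ and $\Lambda:=1/Y$. By Lemma~\ref{le:Egorov}, $U_\gamma$ increases
$S$ by $\gamma$ and preserves $\Xi$. By \eqref{eq:PX}, the projection $P$ equals
$E(0<S<\Lambda)$ except on $E(S=0)$ and $E(S=\Lambda)$.

Let $\Gamma\subset\R$ be a countable group that contains the frequencies of
$b^\pm$. Our space is the orthogonal sum of
\[
\begin{aligned}
\cC_{\rm int}&:=E(S\notin\Gamma,\ S-\Lambda\notin\Gamma),&\qquad
\cC_{\rm left}&:=E(S\in\Gamma,\ \Lambda\notin\Gamma),\\
\cC_{\rm right}&:=E(S-\Lambda\in\Gamma,\ \Lambda\notin\Gamma),&
\cC_\eta&:=E(S\in\Gamma,\ \Xi=\eta),
\end{aligned}
\]
where $\eta\ne0$ runs through the countably many \emph{resonances}, that is,
points with $|\eta|^{-\rho}\in\Gamma$. Each summand reduces $a$. Its intersections
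with $E(S=0)$ and $E(S=\Lambda)$ are obtained by restricting $\Xi$ to a countable
set or to the complement of one. So it also reduces $P$, by
Lemma~\ref{le:edges}(c). We examine the summands in turn.

\emph{The interior.} On $\cC_{\rm int}$ we have $P=E(0<S<\Lambda)$, and we may fix
the sign of $\Xi$ and write $b$ for $b^\pm$. We use the standard transference
argument. On $\ell^2(\Gamma,\cC_{\rm int})$, let $\mathbf A$ be the compression of
the matrix $(\widehat b(\gamma-\delta))$ by the diagonal projection with entries
\[
U_\gamma^*PU_\gamma=E(0<S+\gamma<\Lambda).
\]
This operator is a Borel function of $(S,\Lambda)$, and each of its values is a
direct summand of some $L_I(b)$. By regularity, it is bounded below by some $c>0$.

Let $u\in P\cC_{\rm int}$. For a finite set $\Gamma_k\subset\Gamma$, define
$v_\gamma:=U_\gamma^*u$ on $\Gamma_k$ and $v_\gamma:=0$ elsewhere. Along a F\o lner
sequence $(\Gamma_k)$,
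\[
\|v\|^2=|\Gamma_k|\,\|u\|^2,\qquad
\|\mathbf Av\|^2=|\Gamma_k|\big(\|Au\|^2+o(1)\big).
\]
Indeed, if $b$ is a polynomial, then
$(\mathbf Av)_\gamma=\chi_{\Gamma_k}(\gamma)U_\gamma^*Au$ for all but
$o(|\Gamma_k|)$ indices, and the general case follows by approximation. Hence
$\|Au\|\ge c\|u\|$. The same holds for $A^*$, so $A$ is invertible in
$\cC_{\rm int}$.

\emph{The left edge.} Put $\cK:=E(S=0,\Lambda\notin\Gamma)$. Then
$\cC_{\rm left}=\bigoplus_{\gamma\in\Gamma}U_\gamma\cK\cong\ell^2(\Gamma,\cK)$. In
this representation, $a$ is the matrix $(\widehat{b^\pm}(\gamma-\delta))$ where
$\pm\Xi>0$. The projection $P$ is diagonal, with the entry $P|_\cK$ at $\gamma=0$
and the entries $E(0<\gamma<\Lambda)$ at $\gamma\ne0$.

The block of $A$ formed by the indices $\gamma\ne0$ is a Borel function of $\Xi$.
Its values are the direct summands of $L_{(0,\Lambda)}(b^\pm)$ indexed by
$\Gamma\cap(0,\Lambda)$. So this block is invertible, and by \eqref{eq:edge} its
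Schur complement is $P\sigma_\zeta(\Xi)P$ on $P\cK$.

By Lemma~\ref{le:edges}(a), $\cK$ contains $\cE_0$, where this operator is
equivalent to $W_\R(\sigma_\zeta)$. On $\cK\ominus\cE_0$, the projection $P$
commutes with $\sigma_\zeta(\Xi)$ by Lemma~\ref{le:edges}(b), and
$\sigma_\zeta(\Xi)$ is invertible by Lemma~\ref{le:d}. Thus $A$ is invertible in
$\cC_{\rm left}$ if and only if $W_\R(\sigma_\zeta)$ is invertible.

\emph{The right edge.} Repeat the argument with
$\cK:=E(S=\Lambda,\Lambda\notin\Gamma)$, eliminating the indices
$-\Lambda<\gamma<0$. On $\cE_1$ we obtain the compression to $(-\infty,0)$ of the
convolution with symbol $d_{\widetilde{b^\pm}}(|\eta|^{-\rho})$, $\pm\eta>0$.
After reflection this is $W_\R(\sigma'_\zeta)$. Thus $A$ is invertible in
$\cC_{\rm right}$ if and only if $W_\R(\sigma'_\zeta)$ is invertible. Part (a) is
proved.

\emph{The resonances.} Let $t:=|\eta|^{-\rho}\in\Gamma$, let $b:=b^\pm$ according
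to the sign of $\eta$, and put $\cK:=E(S=0,\Xi=\eta)$. Again
$\cC_\eta\cong\ell^2(\Gamma,\cK)$ and $P$ is diagonal. Its entries are $I$ for
$0<\gamma<t$, zero for $\gamma\notin[0,t]$, and two scalar orthogonal projections
$p$ and $q$ at $\gamma=0$ and $\gamma=t$. The Schur complement of $L_{(0,t)}(b)$
in $L_{[0,t]}(b)$ has the form
\[
\begin{pmatrix}d_b(t)&\beta\\ \alpha&d_{\widetilde b}(t)\end{pmatrix},
\qquad\text{where}\quad
d_b(t)-\beta d_{\widetilde b}(t)^{-1}\alpha=d_b(t+0)
\]
by Lemma~\ref{le:d}. Eliminating from $A$ first the indices $0<\gamma<t$ and then
the index $t$, we are left with the operator
\[
d_b(t)-\beta d_{\widetilde b}(t)^{-1}\alpha\,pqp
=d_b(t)(I-pqp)+d_b(t+0)\,pqp
\]
on $p\cK$. The matrices $d_b(t)$ and $d_b(t+0)$ are the one-sided limits of
$\sigma_\zeta$ at $\eta$. If $W_\R(\sigma_\zeta)$ is invertible, all their convex
combinations are invertible by Theorem~\ref{th:GK}. Since $0\le pqp\le I$, the
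operator $A$ is then invertible in $\cC_\eta$. This proves (b).
\end{proof}

\section{Main results and some corollaries}\label{s:main}

\subsection{Arbitrary bounded symbols}

\begin{theorem}\label{th:main1}
Let $(A_\tau)$ be an element of $\cA$, or a square matrix over $\cA$. The
following conditions are equivalent.
\begin{enumerate}
\item[(a)] The family $(A_\tau)$ is stable.
\item[(b)] For every sequence $\tau_n\to\infty$, the limit operators of
$(A_{\tau_n})$, formed with any choice of window spaces, are invertible and their
inverses are uniformly bounded.
\item[(c)] There is a $c>0$ such that
\[
\liminf_{n\to\infty}\|A_{\tau_n}\varphi_n\|\ge c,\qquad
\liminf_{n\to\infty}\|A_{\tau_n}^*\varphi_n\|\ge c
\]
whenever $\tau_n\to\infty$, $\|\varphi_n\|=1$, and the functions $F\varphi_n$ are
supported in intervals $\Delta_n$ with
$\sup_n|\Delta_n|^{1/2}\|F\varphi_n\|_\infty<\infty$.
\end{enumerate}
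In this case, $\limsup\|A_\tau^{-1}\|$ is the supremum of the norms of the
inverses of all limit operators.
\end{theorem}
\begin{proof}
Lemma~\ref{le:ultra} and Theorem~\ref{th:loc} give the equivalence of (a) and (b).
Theorem~\ref{th:loc}, applied to the inverse, gives the last assertion. Clearly
(a) implies (c).

Cutting off the tails of $k_{z_n}$ shows that the multiples of the sequences in
(c) that belong to $\cF_z$ are dense in $\cF_z$. So (c) implies that
$(A_{\tau_n})$ and its adjoint are bounded below by $c$ on every $\cF_z$. By
Lemma~\ref{le:flat} and Theorem~\ref{th:loc}, the operator $(A_{\tau_n})$ is
invertible, and (a) follows.
\end{proof}

For symbols generated by $PC$, $SO$, and the functions $e^{ir}$ with real rational
$r$, the limit operators are listed in Proposition~\ref{pr:rational}.

Theorem~\ref{th:main1} also yields a local principle in which the symbol has to be
close to its local models only in the mean. Let $\mathcal S_K$ be the set of
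scalar $s\in L^\infty(\T)$ with $\|s\|_\infty\le K$ and $\|T_m(s)^{-1}\|\le K$ for
all $m$. Every sectorial function, and every invertible element of $H^\infty$ or
$\overline{H^\infty}$, belongs to some $\mathcal S_K$.

\begin{corollary}
Let $a\in L^\infty(\T)$ be scalar and suppose that, for some $K$,
\[
\inf_{s\in\mathcal S_K}\|(a-s)k_z\|\to0\quad\text{as}\quad|z|\to1 .
\]
Then the finite section method applies to $T(a)$ if and only if $T(a)$ is
invertible.
\end{corollary}
\begin{proof}
Let $T(a)$ be invertible. Then so is its transpose $T(\widetilde a)$. Put
$\fM:=\{a,V\}$ and $A:=PaP+I-P$. If $\lim_\cU|z_n|<1$, then
$\bigoplus_{j\in\Z}V^jL^2$ is a window space. The projection $P$ vanishes on its
summands with $j\ne0,1$. By \eqref{eq:halfline},
$A_z\cong T(a)\oplus T(\widetilde a)\oplus I$.

If $\lim_\cU|z_n|=1$, take the window space $\cF_z$. On it, $a$ coincides with a
sequence $s=(s_n)$ from $\mathcal S_K$. So $A_z$ is a direct summand of
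$PsP+I-P$, and $\|A_z^{-1}\|\le\max\{1,K\}$. Apply Theorem~\ref{th:main1}.
\end{proof}

\subsection{Symbols with whirls}

\begin{theorem}\label{th:main2}
Let $a\in PW$ be a matrix symbol, and let $\G$ be $\R$ or $\Z$. The finite section
method applies to $W(a)$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(a)] $W(a)$ and $W(\widetilde a)$ are invertible;
\item[(b)] $b_\zeta^-$ and $b_\zeta^+$ are regular for every $\zeta$;
\item[(c)] $W_\R(\sigma_\zeta)$ and $W_\R(\sigma'_\zeta)$, with the piecewise
continuous symbols \eqref{eq:edge}, are invertible for every $\zeta$.
\end{enumerate}
If one of them fails, then $\|W_\tau(a)^{-1}\|\to\infty$ as $\tau\to\infty$.
\end{theorem}
\begin{proof}
\emph{Necessity.} Suppose that $A=PaP$ is invertible for at least one sequence
$\tau_n\to\infty$. Then (a) follows from \eqref{eq:halfline}, (b) from
Proposition~\ref{pr:regular}, and (c) from Proposition~\ref{pr:critical}(a). By
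Lemma~\ref{le:ultra}, this also proves the last assertion.

\emph{Sufficiency.} Fix any sequence $\tau_n\to\infty$. By
Propositions~\ref{pr:slow} and~\ref{pr:critical}(b), the operators $A$ and $A^*$
are injective in the slow zone and in all critical zones. By Lemma~\ref{le:d}, the
matrices $\widehat{b_\zeta^\pm}(0)$ are the one-sided limits of $\sigma_\zeta$ at
the point where $|\eta|^\rho=\infty$. So (c), Theorem~\ref{th:GK}, and
Proposition~\ref{pr:fast} show that $A$ is invertible in every fast zone. Thus $A$
and $A^*$ are injective, and Lemma~\ref{le:ultra}, applied to $A+I-P$, gives
stability.
\end{proof}

At a point of continuity of $a$, conditions (b) and (c) only say that $a(\zeta)$
is invertible, which follows from (a).

For scalar $a$, let $\mathfrak C_\zeta$ be the following closed curve, in which
all jumps are filled in by segments. It follows $d_{b_\zeta^-}(t)$ from $t=0$ to
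$t=\infty$, then follows $d_{b_\zeta^+}(t)$ from $t=\infty$ to $t=0$, and returns
to its starting point. This curve does not depend on the phase.

\begin{corollary}\label{co:scalar}
For scalar $a\in PW$, the finite section method applies to $W(a)$ if and only if
$W(a)$ is invertible, all $b_\zeta^\pm$ are regular, and every curve
$\mathfrak C_\zeta$ avoids the origin and has winding number zero.
\end{corollary}
\begin{proof}
The operators $W(\widetilde a)$ and $L(\widetilde b)$ are the transposes of $W(a)$
and $L(b)$. Hence $d_{\widetilde b}=d_b$, and $W_\R(\sigma'_\zeta)$ is the
transpose of $W_\R(\sigma_\zeta)$. Apply Theorems~\ref{th:main2} and~\ref{th:GK}.
\end{proof}

\subsection{Periodic discontinuities}
Let $c\in C(\T)$ be scalar and let $b(y):=c(e^{iy})$. Each $L_I(b)$ is a direct
sum of finite, semi-infinite, or doubly infinite Toeplitz matrices generated by
$c$. The finite section method applies to every invertible Toeplitz operator with
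a continuous scalar symbol \cite{GF}. Hence $b$ is regular if and only if $T(c)$
is invertible and all $D_m=\det T_m(c)$ are nonzero. By Cramer's rule, we then
have
\begin{equation}\label{eq:ratio}
d_b(t)=D_m/D_{m-1}\quad(m-1<t\le m).
\end{equation}

\begin{corollary}
Let $u(w)=\exp\frac{w+1}{w-1}$. The finite section method applies to $T(c\circ u)$
if and only if $T(c)$ is invertible and \eqref{eq:det} holds. It applies to the
Wiener-Hopf operator with symbol $c(e^{i\xi^2})$ if and only if this operator and
$T(c)$ are invertible and \eqref{eq:det} holds.
\end{corollary}
\begin{proof}
We have $u(e^{i\xi})=e^{-i\cot(\xi/2)}$. Since $T(u)$ is a pure isometry,
$T(c\circ u)\cong T(c)\otimes I$. Each of the two symbols has only one singular
point, and there $d_{b^-}=d_{b^+}=d_b$. So the curve runs forth and back along the
polygon with the vertices \eqref{eq:ratio}. It has winding number zero if it
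avoids the origin. It avoids the origin exactly when no quotient of two
consecutive vertices is negative. Apply Corollary~\ref{co:scalar}.
\end{proof}

We conclude by showing that neither requirement on the curves follows from the
other conditions of Corollary~\ref{co:scalar}.

\begin{example}
For $\lambda\in\C$, put $h(w):=e^{2\lambda w}$ and
$c_\lambda(w):=h(w)/(1-\frac1{2w})$. The operator $T(c_\lambda)$ is invertible.
Subtracting from each row of $T_m(c_\lambda)$ one half of the next row produces a
triangular matrix, and shows that $D_m=h(0)^{m-1}h(1/2)=e^\lambda$ for $m\ge1$. So
$c_\lambda(e^{iy})$ is regular, with $d=e^\lambda$ on $(0,1]$ and $d=1$ on
$(1,\infty)$. By \eqref{eq:det}, the method fails for $T(c_\lambda\circ u)$
exactly when $e^\lambda<0$, that is, when the curve passes through the origin.

Now let $\kappa\in\R$ and define a semi-almost periodic symbol on the circle by
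\[
a_\kappa:=\frac{\exp\big(2i\kappa s(y)e^{iy}\big)}{1-\frac12e^{-iy}},\qquad
s(y):=\frac2\pi\int_0^y\frac{\sin t}t\,dt,\qquad y=-\cot\frac\xi2 .
\]
The function $s$ is entire of exponential type $1$ and bounded on $\R$, so
$s(y)e^{iy}$ is bounded and analytic in the upper half-plane. The numerator of
$a_\kappa$ is therefore invertible in $H^\infty$, and the denominator is
invertible in $\overline{H^\infty}$. Hence $T(a_\kappa)$ is invertible for every
$\kappa$.

The two almost periodic representatives at $\zeta=0$ are the regular functions
$c_{\pm i\kappa}(e^{iy})$. The curve $\mathfrak C_0$ is the boundary of the
triangle with vertices $e^{i\kappa}$, $1$, and $e^{-i\kappa}$. Thus \emph{the
finite section method applies to $T(a_\kappa)$ if and only if $\cos\kappa>0$.} For
$-1<\cos\kappa<0$, the curve avoids the origin and the winding number is the only
obstruction.
\end{example}

\end{document}
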